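\documentclass[12pt,reqno]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\varphi}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pa}{\partial}
\newcommand{\tor}[1]{\stackrel{#1}{\longrightarrow}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Vector bundles on twisted projective ind-spaces\\ and the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donin and Penkov proved that a finite rank vector bundle on a sequence of
morphisms of complex projective spaces is trivial as soon as infinitely many of
the morphisms have degree at least two. We give a short proof of this theorem.
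If a bundle $F$ is a pull-back under a morphism of degree $d$, the chain rule
shows that the obstruction to differentiating its sections comes from
$H^1((\End F)(-d))$. On a projective space of dimension at least two this group
is zero for large $d$, and a bundle whose sections can be differentiated is a
direct sum of line bundles.

2020 AMS Subject Classification: Primary 14J60, Secondary 32L05, 14M15.
\end{abstract}

\section{Introduction}

In the 1970's it was discovered that a vector bundle on $\P^m$ which extends to
projective spaces of all higher dimensions must be a direct sum of line bundles.
This is the Barth-Van de Ven-Tyurin (BVT) Theorem, see \cite{BV}, \cite{T},
\cite{Sa}, and \cite{CT} for an elementary proof. J.~Donin and I.~Penkov,
\cite{DP}, replaced the linear embeddings in this statement by an arbitrary
sequence of morphisms
\begin{equation}\label{seq}
\P^{i_1}\tor{\ff_1}\P^{i_2}\tor{\ff_2}\dots\ .
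\end{equation}
They call (\ref{seq}) {\em twisted} if $\deg\ff_N>1$ for infinitely many $N$.
Their main theorem, \cite[Theorem 3.1]{DP}, states that a twisted sequence
carries only trivial vector bundles of finite rank.

The proof in \cite{DP} controls the splitting of the bundle on lines. It combines
semicontinuity, the vanishing of Chern classes, a specially constructed morphism
$\P^1\times\P^1\to\P^{i_N}$, two cohomological estimates on $\P^1\times\P^1$, the
Riemann-Roch Theorem, and the fact that a bundle which is trivial on all lines is
trivial. I.~Penkov and A.~Tikhomirov developed this method further in \cite{PT1},
and in \cite{PT2} they obtained the analogous theorem for all twisted
ind-grassmannians.

In this note we prove the theorem of Donin and Penkov (Theorem \ref{main} below)
without any of the tools just listed, and without the BVT Theorem. The argument
consists of two short lemmas. Lemma \ref{free} says that a graded module over a
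polynomial ring is free if it is bounded below and its elements can be
differentiated. Lemma \ref{chain} applies this to the module of sections of a
bundle $F$ which is a pull-back under a morphism of degree $d$, and shows that
$F$ splits when $H^1((\End F)(-d))=0$. Serre's vanishing theorem provides this
hypothesis for large $d$. The proof does not require the morphisms to be
embeddings or the dimensions $i_N$ to grow. It also gives a statement about a
single morphism, Corollary \ref{single}.

Several ingredients are known. The cocycle we use is that of M.~Atiyah, \cite{A},
written in homogeneous coordinates. Lemma \ref{free} is a graded form of the
classical fact that in characteristic zero a coherent sheaf with a connection is
locally free, cf.\ \cite[Proposition 8.8]{Ka}. The closest relatives of Lemma
\ref{chain} are the splitting criteria which assume the vanishing of $H^1$ for
negative twists of $\End F$. They originate with G.~Kempf, \cite{Ke}; see also
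\cite{LY}, the criterion of N.~Mohan Kumar reproved in \cite[Theorem 2]{BCT}, and
\cite{YY}, where splitting is studied by means of connections. We claim no
novelty for Lemma \ref{chain} when the morphism is the identity. What we add is
the observation that, for a pull-back, the chain rule moves the obstruction from
the twist $-1$ to the twist $-d$, where for large $d$ it disappears
automatically.

\section{Preliminary results}

\subsection{Notation}

All vector bundles have finite rank and all spaces are defined over $\C$. By
\cite{Se}, holomorphic vector bundles on projective spaces and holomorphic maps
between projective spaces are algebraic, so we use regular functions and the
Zariski topology. A bundle {\em splits} if it is a direct sum of line bundles. A
{\em vector bundle on} (\ref{seq}) is a family of bundles $E_N$ on $\P^{i_N}$ with
$E_N\simeq\ff_N^*E_{N+1}$.

A nonconstant morphism $\ff:\P^m\to\P^n$ is given by forms $f_0,\dots,f_n$ of one
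and the same degree $d\geq1$ without common zeros in $\P^m$. We call $d$ the
{\em degree} of $\ff$; thus $\ff^*\OO(1)\simeq\OO(d)$. Constant morphisms have
degree $0$.

Put $R=\C[x_0,\dots,x_m]$, $\mm=(x_0,\dots,x_m)$, and $\pa_j=\pa/\pa x_j$. A
{\em function of degree $k$} on an open set $U\subset\P^m$ is a section of
$\OO(k)$ over $U$, i.e.\ a regular function on the preimage of $U$ in
$\C^{m+1}\setminus\{0\}$ which is homogeneous of degree $k$. The operators
$\pa_j$ lower the degree by one. If a bundle $F$ has transition matrices
$g_{\alpha\beta}$ on a covering $\{U_\alpha\}$, then a global section of $F(k)$
is a family of columns $s_\alpha$ of functions of degree $k$ on $U_\alpha$ such
that $s_\alpha=g_{\alpha\beta}s_\beta$. We write $\Gamma_*(F)$ for the graded
$R$-module $\bigoplus_{k\in\Z}H^0(F(k))$.

\subsection{The theorems of Serre and Grothendieck}

We need the following textbook facts.

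\begin{thm}\label{standard}
Let $F$ be a vector bundle on $\P^m$, $m\geq1$.

a) If $i<m$, then $H^i(F(-k))=0$ for all sufficiently large $k$.

b) $F$ is the sheaf associated with the module $\Gamma_*(F)$.

c) If $m=1$, then $F$ splits.
\end{thm}

Parts a) and b) are due to Serre, see \cite[III.7.6(b) and II.5.15]{H}, and part
c) is due to Grothendieck, \cite{G}. By a), the module $\Gamma_*(F)$ is
{\em bounded below}, i.e.\ it is zero in all sufficiently negative degrees. By
b), $F$ splits if $\Gamma_*(F)$ has a homogeneous basis over $R$. Conversely, if
$F\simeq\bigoplus_t\OO(a_t)$, then $\Gamma_*(F)/\mm\Gamma_*(F)$ has a basis in
degrees $-a_t$, so $F$ determines the integers $a_t$ up to order.

\subsection{Graded modules with a connection}

A {\em connection} on a graded $R$-module $M$ is a collection of $\C$-linear
operators $\nabla_0,\dots,\nabla_m$ on $M$ which lower degrees by one and satisfy
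\[
\nabla_j(ps)=(\pa_jp)\,s+p\,\nabla_js\qquad (p\in R,\ s\in M).
\]
The operators are not required to commute.

\begin{lemma}\label{free}
A graded $R$-module $M$ which is bounded below and admits a connection has a
homogeneous basis.
\end{lemma}

\begin{proof}
Choose homogeneous elements $e_\lambda\in M$ whose classes form a basis of the
vector space $M/\mm M$. As $M$ is bounded below, induction on the degree shows
that they generate $M$. Suppose they are linearly dependent over $R$, and take a
nontrivial homogeneous relation $\sum p_\lambda e_\lambda=0$ of least degree. All
$p_\lambda$ lie in $\mm$, since the $e_\lambda$ are independent modulo $\mm M$.

Among the generators with $p_\lambda\neq0$ let $e_\mu$ be one of largest degree.
The polynomial $p_\mu$ is not constant, so $\pa_jp_\mu\neq0$ for some $j$.
Applying $\nabla_j$ to the relation we get
\[
\sum(\pa_jp_\lambda)\,e_\lambda+\sum p_\lambda\nabla_je_\lambda=0 .
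\]
If $p_\lambda\neq 0$, then $\nabla_je_\lambda$ has degree less than $\deg e_\mu$,
and hence is a homogeneous combination of generators other than $e_\mu$.
Substituting these combinations, we obtain a relation of smaller degree in which
$e_\mu$ has the nonzero coefficient $\pa_jp_\mu$. This is a contradiction.
\end{proof}

\section{The case of a twisted projective ind-space}

We now come to the theorem of Donin and Penkov.

\begin{thm}\label{main}
Let $\P^{i_1}\tor{\ff_1}\P^{i_2}\tor{\ff_2}\dots$ be any sequence of morphisms
with $\deg\ff_N>1$ for infinitely many $N$, and let $\{E_N\}$ be a vector bundle
on it. Then every $E_N$ is trivial.
\end{thm}

\begin{lemma}\label{chain}
Let $\ff:\P^m\to\P^n$ be a morphism of degree $d\geq1$, let $F'$ be a vector
bundle on $\P^n$, and let $F=\ff^*F'$. If $H^1((\End F)(-d))=0$, then $F$ splits.
\end{lemma}

\begin{proof}
By Lemma \ref{free} and Theorem \ref{standard}, it suffices to construct a
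connection on $\Gamma_*(F)$.

Let $\ff$ be given by the forms $f=(f_0,\dots,f_n)$, and let
$h_{\alpha\beta}(y_0,\dots,y_n)$ be transition matrices of $F'$ on a covering
$\{U'_\alpha\}$. Then $g_{\alpha\beta}=h_{\alpha\beta}\circ f$ are transition
matrices of $F$ on the covering $U_\alpha=\ff^{-1}(U'_\alpha)$. For $0\leq i\leq n$
put
\[
c^i_{\alpha\beta}=
\Big(\frac{\pa h_{\alpha\beta}}{\pa y_i}\,h_{\alpha\beta}^{-1}\Big)\circ f .
\]
The matrix in brackets has degree $-1$ in $y$, so $c^i_{\alpha\beta}$ has degree
$-d$ in $x$. Differentiation of $h_{\alpha\gamma}=h_{\alpha\beta}h_{\beta\gamma}$
gives
$c^i_{\alpha\gamma}=c^i_{\alpha\beta}+g_{\alpha\beta}c^i_{\beta\gamma}g_{\alpha\beta}^{-1}$,
i.e.\ $c^i$ is a \v{C}ech $1$-cocycle with values in $(\End F)(-d)$. The first
\v{C}ech cohomology of any covering injects into $H^1$, which is zero by
hypothesis. Hence there are matrices $b^i_\alpha$ of degree $-d$ on $U_\alpha$
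with
\[
c^i_{\alpha\beta}=g_{\alpha\beta}\,b^i_\beta\,g_{\alpha\beta}^{-1}-b^i_\alpha .
\]
The matrices $A^j_\alpha=\sum_i(\pa_jf_i)\,b^i_\alpha$ have degree $-1$, and by
the chain rule
\[
\pa_jg_{\alpha\beta}=\sum_i(\pa_jf_i)\,c^i_{\alpha\beta}\,g_{\alpha\beta}
=g_{\alpha\beta}A^j_\beta-A^j_\alpha g_{\alpha\beta}.
\]
If $s=\{s_\alpha\}$ is a section of $F(k)$, this identity and
$s_\alpha=g_{\alpha\beta}s_\beta$ yield
\[
\pa_js_\alpha+A^j_\alpha s_\alpha=g_{\alpha\beta}\,(\pa_js_\beta+A^j_\beta s_\beta).
\]
Therefore $\nabla_js:=\{\pa_js_\alpha+A^j_\alpha s_\alpha\}$ is a section of
$F(k-1)$. The Leibniz rule for $\nabla_j$ follows from that for $\pa_j$.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.}
If infinitely many $\ff_N$ are constant, then each $E_N$ is a pull-back under a
constant morphism, and is trivial. Otherwise we discard finitely many terms,
which is harmless as pull-backs of trivial bundles are trivial, and assume that
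no $\ff_N$ is constant. Then, for $L>N$, the bundle $E_N$ is the pull-back of
$E_L$ under a morphism of degree
\[
d_{N,L}=\deg\ff_N\cdots\deg\ff_{L-1},
\]
and $d_{N,L}\to\infty$ as $L\to\infty$.

Every $E_N$ splits. For $i_N=1$ this is Theorem \ref{standard}\,c). For
$i_N\geq2$, Theorem \ref{standard}\,a) gives $H^1((\End E_N)(-d_{N,L}))=0$ when
$L$ is large, and Lemma \ref{chain} applies.

Write $E_N\simeq\bigoplus_t\OO(a_t)$. Since $E_L$ splits as well, each $a_t$ is
divisible by $d_{N,L}$ for all $L>N$. Hence all $a_t$ are zero. \qed

\medskip

The proof is complete. In dimension at least two, the same lemma allows us to
replace the infinite sequence by one morphism of large degree.

\begin{cor}\label{single}
Let $F$ be a nontrivial vector bundle on $\P^m$, $m\geq2$. There is a number
$d_0$, depending only on $F$, such that $F$ is not the pull-back of a vector
bundle under any morphism $\P^m\to\P^n$ of degree $d>d_0$, whatever $n$ is.
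\end{cor}

\begin{proof}
If $F$ does not split, this follows from Lemma \ref{chain} and Theorem
\ref{standard}\,a). Let $F\simeq\bigoplus_t\OO(a_t)$. In
$H^4(\P^m,\Z)\simeq\Z$ we have $c_1(F)^2-2c_2(F)=\sum_ta_t^2>0$. If $F$ is a
pull-back under a morphism of degree $d$, this integer is divisible by $d^2$, so
$d^2\leq\sum_t a_t^2$.
\end{proof}

\section{Conclusion}

Apart from the passage between holomorphic and algebraic objects, the proof of
Theorem \ref{main} is purely algebraic. The characteristic matters only in Lemma
\ref{free}, where a nonconstant polynomial must have a nonzero partial
derivative. Thus Theorem \ref{main} holds over any algebraically closed field of
characteristic zero.

The argument depends on the growth of the degree, so it does not reprove the BVT
Theorem, nor the results on ind-grassmannians which are derived from that theorem
in \cite[Section 4]{DP}. For twisted ind-grassmannians there is a further
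difficulty. Under the morphisms $V\mapsto V\otimes\C^w$ of grassmannians, whose
degree is $w$, the cotangent bundle pulls back to $w^2$ copies of the cotangent
bundle, and so does not become more negative as $w$ grows. Can a refinement of
Lemma \ref{chain} nevertheless give a short proof of the theorem of \cite{PT2}?

\end{document}
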